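# Distortion of Subgroups in Thompson's Group $F$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that Richard Thompson's group $F$ has an exponentially distorted subgroup. In fact, a finitely generated subgroup of $F$ contains exponentially distorted subgroups exactly when it is not solvable. Every finitely generated solvable subgroup of $F$ is at most polynomially distorted, and hence has decidable membership problem. The second result extends a theorem of T. Davis and A. Olshanskii from $\mathbb{Z}\wr\mathbb{Z}$ to every derived length.

Let $H \le G$ be finitely generated groups with word lengths $|\cdot|_H$ and $|\cdot|_G$. The *distortion function* of $H$ in $G$ is

$$\delta(n) := \max\left\{\, |h|_H \;\middle|\; h \in H \text{ and } |h|_G \le n \,\right\}.$$

It records the detour needed to join two nearby points of $H$ without leaving $H$. In this sense, it does for subgroups what the convexity function does for balls.

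**Definition.** The subgroup $H$ is *polynomially distorted* in $G$ if $\delta$ is bounded above by a polynomial. It is *exponentially distorted* if there is some $\alpha>1$ such that $\delta(n)\ge \alpha^n$ for all large $n$.

Neither condition depends on the generating sets. If $G$ has solvable word problem, then membership in $H$ is decidable precisely when $\delta$ has a recursive upper bound.

Balls in Thompson's group $F$ are far from convex. For the generators $\{x_0,x_1\}$, S. Cleary and J. Taback [ClTa03] showed that $F$ fails J. Cannon's almost convexity condition [Cann87]. J. Belk and K.-U. Bux [BeBu03] found neighboring points whose detour inside the ball is as long as it can be.

The known subgroups of $F$ behave better. Finitely generated closed subgroups are undistorted [GoSa], and G. Golan [Gola26] has recently shown the same for all copies of $F$. V. Guba and M. Sapir [GuSa99] found solvable subgroups of distortion at least $n^d$ for each $d$. Their work raises the question of how large distortion in $F$ can be, and we know of no earlier example in which it exceeds every polynomial. T. Davis and A. Olshanskii [DaOl11] proved that finitely generated subgroups of $\mathbb{Z}\wr\mathbb{Z}$ are polynomially distorted in $\mathbb{Z}\wr\mathbb{Z}$. C. Bleak, T. Brough, and S. Hermiller [BBH21] solved the membership problem for a special family of solvable subgroups of $F$.

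Our result is the following dichotomy:

**Theorem.** *Let $G$ be a finitely generated subgroup of $F$.*

1. *If $G$ is not solvable, then $G$ has a three-generator subgroup that is exponentially distorted, both in $G$ and in $F$.*
2. *If $G$ is solvable, then $G$ is polynomially distorted in $F$, and every finitely generated subgroup of $G$ is polynomially distorted in $G$.*

*In particular, $F$ has an exponentially distorted subgroup, and each finitely generated solvable subgroup of $F$ has decidable membership problem.*

We do not settle the membership problem for non-solvable subgroups, and we do not decide whether $F$ is almost convex for some generating set.

# 1 Nested Intervals

We regard $F$ as the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with dyadic breakpoints and slopes in $2^{\mathbb{Z}}$ (see [CFP96]). Maps are composed from right to left.

For a binary word $w$, let $[w]$ be the interval of numbers having a binary expansion that starts with $w$. A rule $w\to w'$ stands for the increasing affine map of $[w]$ onto $[w']$. Put

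$$x_0:\quad 00\to 0,\qquad 01\to 10,\qquad 1\to 11.$$

The *copy* of $x_0$ in an interval $[w]$ is the rescaled map on $[w]$, extended by the identity. The generator $x_1$ is the copy of $x_0$ in $[1]$. We write $\ell(f)$ for the length of $f$ with respect to $\{x_0,x_1\}$.

**Observation 1.1.** *If $\ell(f)\le n$, then the slopes of $f$ lie between $2^{-n}$ and $2^n$, and its breakpoints are multiples of $2^{-n-2}$.*

Indeed, the generators and their inverses have slopes in $\{\frac12,1,2\}$ and breakpoints in $\frac18\mathbb{Z}$. For $k\ge 3$, they send multiples of $2^{-k}$ to multiples of $2^{-k-1}$.

Define binary words $d_i$ for $i\in\mathbb{Z}$ by

$$\ldots,\quad d_{-1}=001,\quad d_0=01,\quad d_1=10,\quad d_2=110,\quad\ldots$$

That is, $d_i=0^{1-i}1$ for $i\le 0$ and $d_i=1^i0$ for $i\geq 1$. None of these words is a prefix of another, and $x_0$ maps $[d_i]$ affinely onto $[d_{i+1}]$.

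An *address* is a finite sequence of integers. For an address $u=(i_1,\ldots,i_k)$, put

$$I_u := [\,01\,d_{i_1}\cdots d_{i_k}\,],$$

and let $c_u$ be the copy of $x_0$ in $I_u$. We write $(u,v)$ for the concatenation of two addresses. Within an address, $0^k$ denotes a string of $k$ zeros.

Let $b:=c_\emptyset$, and define $t\in F$ by

$$t:\quad 000\to 00,\qquad 001\to 0100,\qquad 01\to 0101,\qquad 10\to 011,\qquad 11\to 1.$$

Note that $t$ maps $I_\emptyset$ affinely onto $I_{(0)}$.

**Observation 1.2.** *Let $u$, $v$, and $w$ be addresses, and let $i\in\mathbb{Z}$.*

1. *We have $t\,c_u\,t^{-1}=c_{(0,u)}$.*
2. *The element $c_v$ maps $I_{(v,i,w)}$ affinely onto $I_{(v,i+1,w)}$. Hence it conjugates $c_{(v,i,w)}$ to $c_{(v,i+1,w)}$.*
3. *If neither of $u$ and $v$ is a prefix of the other, then $I_u$ and $I_v$ have disjoint interiors.*

It follows that every $c_u$ lies in the group

$$B:=\langle t,b\rangle.$$

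The conjugates $t^kbt^{-k}$ generate a bi-infinite iterated permutational wreath product of infinite cyclic groups, and $t$ acts on it as the shift. Thus $B$ is the non-solvable elementary amenable group introduced by M. Brin [Brin05]. We will need:

**Theorem 1.3 ([BBH21]).** *A finitely generated group of increasing piecewise-linear homeomorphisms of $[0,1]$, each with finitely many breakpoints, either is solvable or contains a copy of Brin's group $B$.*

For $G=F$ this theorem is not needed, since $B$ was defined as a subgroup of $F$.

# 2 A Forest of Lamps

A *vertex* is a nonempty address all of whose entries are even. If a vertex $u$ has at least two entries, its *parent* $u^-$ is obtained by erasing the last entry. This turns the set of vertices into a forest.

For a vertex $u$, let $u^+$ be the address obtained by adding $1$ to the last entry. Put

$$J_u:=I_{u^+}\qquad\text{and}\qquad a_u:=c_{u^+}.$$

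We call $a_u$ the *lamp* at $u$. The last entry of $u^+$ is its only odd entry, so the intervals $J_u$ have pairwise disjoint interiors. Therefore the lamps form a basis for a free abelian group $A\le B$.

Let $P$ be the group generated by the squares $c_v^2$, where $v$ is a vertex or the empty address.

**Lemma 2.1.** *The group $P$ acts on the set of vertices, and this action commutes with taking parents. Each $k\in P$ maps $J_u$ affinely onto $J_{ku}$, so that*

$$k\,a_u\,k^{-1}=a_{ku}.$$

*Moreover, $A\cap P$ is trivial.*

**Proof.** If $v$ is a proper prefix of $u$, then $c_v^2$ maps $J_u$ affinely onto $J_{u'}$, where $u'$ is obtained by adding $2$ to the entry following $v$. Otherwise, neither of $v$ and $u^+$ is a prefix of the other, and $c_v^2$ is the identity on $J_u$. This defines the action, and it visibly respects parents.

An element of $A\cap P$ maps each $J_u$ affinely onto itself, and it moves no point outside these intervals. Hence it is trivial. **q.e.d.**

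For each vertex $u$ that has a parent, define the *exchange*

$$m_u:=a_u\,a_{u^-}^{-2}.$$

**Lemma 2.2.** *The exchanges are linearly independent in $A$. For $k\in P$, we have*

$$k\,m_u\,k^{-1}=m_{ku}\qquad\text{and}\qquad t\,m_u\,t^{-1}=m_{(0,u)}.$$

**Proof.** In a nontrivial combination of exchanges, choose a longest vertex $u$ that occurs. The lamp $a_u$ appears in no other term, so the combination is not zero. The two formulas follow from lemma 2.1 and observation 1.2. **q.e.d.**

# 3 The Distorted Subgroup

Put $m:=m_{(0,0)}$, and let

$$H:=\langle\, t,\ b^2,\ m\,\rangle\le B.$$

**Theorem 3.1.** *For each $n\ge 0$, there is an element $g_n\in B$ with the following properties:*

1. *It has length at most $4n+22$ with respect to $\{t,b\}$.*
2. *It lies in $H$.*
3. *Every word in $t$, $b^2$, and $m$ that represents it contains at least $2^{n+2}-2$ letters $m^{\pm1}$.*

This implies the first half of the theorem in the introduction. A non-solvable finitely generated subgroup $G\le F$ contains a copy of $B$ by theorem 1.3. The images of the $g_n$ have length $O(n)$ in $G$, hence also in $F$. Their length in the image of $H$ grows exponentially.

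To define the elements, consider the two chains of vertices

$$u_j:=(0,0,0^j)\qquad\text{and}\qquad v_j:=(0,2,0^j)\qquad (j\ge 0).$$

Both chains descend from the vertex $(0)$. Put

$$g_n:=a_{u_n}\,a_{v_n}^{-1}.$$

**Lemma 3.2.** *The element $g_n$ has length at most $4n+22$ with respect to $\{t,b\}$.*

**Proof.** We have $c_{(0)}=tbt^{-1}$ and $c_{(1)}=b\,c_{(0)}\,b^{-1}$. Hence

$$a_{u_n}=t^{n+1}\,c_{(1)}\,t^{-n-1}$$

has length at most $2n+7$. Conjugation by $c_{(0)}^2=tb^2t^{-1}$ carries $a_{u_n}$ to $a_{v_n}$. Therefore $g_n$ has length at most $2(2n+7)+8$. **q.e.d.**

**Lemma 3.3.** *The element $g_n$ lies in $H$. More precisely,*

$$g_n=\prod_{j=0}^{n}\left(m_{u_j}\,m_{v_j}^{-1}\right)^{2^{\,n-j}}.\tag{$*$}$$

**Proof.** The product of the $m_{u_j}^{2^{n-j}}$ telescopes:

$$\prod_{j=0}^n m_{u_j}^{2^{\,n-j}}=a_{u_n}\,a_{(0)}^{-2^{n+1}}.$$

The same holds with $v_j$ in place of $u_j$, and dividing gives $(*)$. Finally, $m_{u_j}=t^jmt^{-j}$, and $m_{v_j}$ is the conjugate of $m_{u_j}$ by $tb^2t^{-1}$. So all factors in $(*)$ belong to $H$. **q.e.d.**

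Condition (3) is proved in the next section. First we explain the idea.

Think of an element of $A$ as a distribution of coins and debts over the vertices. The group $H$ can trade one coin at a vertex for two coins at its parent, or trade them back, but it can do nothing else to the lamps. The element $g_n$ moves a single coin from $v_n$ to $u_n$. This is cheap in $B$, where one simply picks the coin up. In $H$, the coin must be changed into smaller and smaller denominations until it reaches the common ancestor of $u_n$ and $v_n$. There it has become $2^{n+1}$ coins, and a single trade moves only two of them.

**Example 3.4.** For $n=0$, formula $(*)$ reads

$$g_0=m\,\left(tb^2t^{-1}\right)\,m^{-1}\,\left(tb^{-2}t^{-1}\right).$$

This word contains exactly $2^2-2$ letters $m^{\pm1}$.

The doubling is the familiar one from the Baumslag–Solitar group $BS(1,2)$. By itself it does not produce distortion in $F$, as the following attempt shows.

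**Example 3.5.** Drop the generator $b^2$, and consider $\langle t,m\rangle$. The forest is now reduced to a single chain. The element

$$a_{(0^{n+1})}\,a_{(0)}^{-2^n}$$

lies in this subgroup, and it needs exponentially many letters $m^{\pm1}$. However, it has a segment of slope $2^{2^n}$, so it is exponentially long in $F$ as well. To hide the large pile of coins, we need a second chain along which to change it back.

# 4 Proof of Condition (3.1.3)

Fix a word in $t$, $b^2$, and $m$ that represents $g_n$, and let $L$ be the number of its letters $m^{\pm1}$.

The map $t$ has slope $2$ at the origin, whereas $b$, $m$, and $g_n$ are the identity near the origin. So the exponent sum of $t$ in our word is zero. We can therefore rewrite the word as a product of factors

$$t^j\,b^{\pm2}\,t^{-j}\qquad\text{and}\qquad t^j\,m^{\pm1}\,t^{-j},$$

with exactly $L$ factors of the second kind.

Conjugate by a power $t^N$ so large that all exponents $j$ become non-negative. The factors of the first kind are now the elements $c_{(0^j)}^{\pm2}$ of $P$. Those of the second kind are exchanges or inverses of exchanges. Using lemma 2.2, we move all factors from $P$ to the right and obtain

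$$t^N\,g_n\,t^{-N}=m_{w_1}^{\pm1}\cdots m_{w_L}^{\pm1}\;k$$

for some vertices $w_1,\ldots,w_L$ and some $k\in P$. The left-hand side lies in $A$. Hence $k$ lies in $A\cap P$, and is trivial by lemma 2.1.

On the other hand, $(*)$ gives

$$t^N\,g_n\,t^{-N}=\prod_{j=0}^{n}\left(m_{(0^N,u_j)}\,m_{(0^N,v_j)}^{-1}\right)^{2^{\,n-j}}.$$

Since the exchanges are linearly independent, each of them has the same total exponent in both expressions. Therefore

$$L\ \ge\ 2\sum_{j=0}^n 2^{\,n-j}\ =\ 2^{n+2}-2.\qquad\textbf{q.e.d.}$$

# 5 Solvable Subgroups

For the second half of the theorem, we induct on derived length. The induction needs a stronger statement, which covers restrictions to subintervals and all normal subgroups.

Let $\Omega$ be a union of finitely many closed subintervals of $[0,1]$. Consider a finitely generated subgroup of $F$ that maps each of these intervals to itself. We call its restriction $G$ to $\Omega$ an *interval group*. The *size* of $g\in G$ is

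$$\|g\|:=\min\left\{\,\ell(f)\;\middle|\; f\in F \text{ and } f|_\Omega=g\,\right\}.$$

Size is subadditive and invariant under inversion. It does not increase under further restriction, and it is at most a constant times word length in $G$.

Let $N$ be a normal subgroup of $G$, and let $R$ be a finite subset of $N$. The *cost* of $g\in N$ is the least value of $\sum_j\left(1+|w_j|_G\right)$ over all expressions

$$g=\prod_j w_j\,r_j^{\pm1}\,w_j^{-1}\qquad (r_j\in R,\ w_j\in G).$$

The cost is infinite if there is no such expression. Cost is subadditive, and enlarging $R$ does not increase it. Both word length and size are at most a constant times cost.

**Definition 5.1.** An interval group $G$ is *tame* if every normal subgroup $N$ has a finite subset $R$ for which the cost of each $g\in N$ is bounded by a polynomial in $\|g\|$.

In a tame group, every normal subgroup is the normal closure of a finite set. Hence ascending chains of normal subgroups stabilize.

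**Theorem 5.2.** *Every solvable interval group is tame.*

This implies the second half of the theorem in the introduction. Taking $\Omega=[0,1]$ and $N=G$, we find that a finitely generated solvable $G\le F$ is polynomially distorted in $F$. The same applies to each finitely generated subgroup of $G$. Since $\ell$ is at most a constant times $|\cdot|_G$ on $G$, such a subgroup is also polynomially distorted in $G$. To decide whether $f\in F$ lies in $G$, compare $f$ with all words in the generators of $G$ up to the polynomial length bound.

We prepare the proof of theorem 5.2 with three lemmas. The first lets us treat one interval at a time.

**Lemma 5.3.** *Let $G$ be an interval group on $\Omega$. Suppose $\Omega',\Omega''\subseteq\Omega$ are finite unions of $G$-invariant closed intervals that together contain every point moved by $G$. If $G|_{\Omega'}$ and $G|_{\Omega''}$ are tame, then so is $G$.*

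**Proof.** Let $N$ be normal in $G$, and let $g\in N$. The image of $N$ in $G|_{\Omega'}$ is normal. Write the image of $g$ as a product of polynomial cost, and lift this product to $N$, using a fixed lift of the finite set involved. We obtain $g'\in N$ of polynomial cost that agrees with $g$ on $\Omega'$.

The element $g'^{-1}g$ has polynomial size. It lies in the subgroup of $N$ that acts trivially on $\Omega'$, and restriction embeds this subgroup as a normal subgroup of $G|_{\Omega''}$. Lifting once more, we see that $g'^{-1}g$ has polynomial cost too. **q.e.d.**

The points moved by an interval group form finitely many open intervals. By lemma 5.3, we may therefore assume that $\Omega=[p,q]$ and that $G$ has no fixed point in $(p,q)$.

The structure of such a solvable group is known; compare A. Navas [Nava04] and C. Bleak [Blea08]. We include a proof, since we need an estimate as well. Let $\chi(g)$ be the base-two logarithm of the slope of $g$ at $p$, and let $K$ be the kernel of $\chi:G\to\mathbb{Z}$.

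**Lemma 5.4.** *Let $G$ be an interval group on $[p,q]$ of derived length $d\geq 1$, with no fixed point in $(p,q)$. There exist $\tau\in G$ and $y\in(p,q)$ such that:*

1. *We have $G=K\rtimes\langle\tau\rangle$, and $K$ is generated by the $\langle\tau\rangle$-conjugates of a finite set.*
2. *The intervals $D_i:=[\tau^iy,\tau^{i+1}y]$ are $K$-invariant, and they tile $(p,q)$.*
3. *There is a constant $C$ such that each $g\in K$ is the identity on $D_i$ whenever $|i|>C(\|g\|+1)$.*
4. *The restriction of $K$ to a union of finitely many consecutive $D_i$ is an interval group of derived length less than $d$.*

**Proof.** The finitely many generators of $G$ cannot all be the identity near $p$, so $\chi$ is nontrivial. Choose $\tau$ such that $\chi(\tau)$ is the positive generator of the image. This gives (1).

We claim that $K$ fixes a point of $(p,q)$. If not, let $K_1$ be the last term of the derived series of $K$ that has no fixed point there. Let $Z$ be the set of points of $(p,q)$ fixed by $[K_1,K_1]$. Then $Z$ is nonempty, and $K_1$ acts on it through an abelian group. Take $a\in K_1$ and $z\in Z$. The infimum of the orbit $K_1z$ is fixed by $K_1$, so it equals $p$. Since $a$ is the identity near $p$, it fixes $gz$ for some $g\in K_1$. But $a$ and $g$ commute on $Z$, so $a$ fixes $z$. Thus $K_1$ fixes $z$, a contradiction.

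Let $y\in(p,q)$ be fixed by $K$. Then $K$ fixes every $\tau^iy$. The infimum and supremum of these points are fixed by all of $G$, so they are $p$ and $q$. This proves (2).

The slope of $\tau$ differs from $1$ at both $p$ and $q$. Hence $p$ and $q$ are rational, and the points $\tau^iy$ approach them exponentially fast. A nontrivial $g\in K$ is the identity near $p$. It is also the identity near $q$, since it fixes a sequence converging to $q$. The two extreme points of its support are therefore breakpoints in $(p,q)$ of every element of $F$ that extends $g$. By observation 1.1, they are multiples of $2^{-\|g\|-2}$. Since $p$ and $q$ are rational, their distance from $p$ and $q$ is at least a constant times $2^{-\|g\|}$. This proves (3).

Let $D$ be a union of finitely many consecutive $D_i$. Only finitely many of the generators from (1) act nontrivially on $D$, so $K|_D$ is an interval group. For $g\in K$ and large $j$, the commutator $g\,\tau^jg^{-1}\tau^{-j}$ agrees with $g$ on $D$. Hence $K|_D$ is a quotient of $[G,G]$, which proves (4). **q.e.d.**

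The last lemma is the source of the polynomial bound. Estimates of this kind for division of Laurent polynomials also underlie [DaOl11].

**Lemma 5.5.** *Let $\lambda,\rho:U\to V$ be injective homomorphisms of finitely generated abelian groups. There is a polynomial $\pi$ with the following property. Let $(u_i)_{i\in\mathbb{Z}}$ be a finitely supported sequence in $U$, and put*

$$v_i:=\lambda(u_i)+\rho(u_{i-1}).$$

*Suppose that $|v_i|_V\le n$ for all $i$, and that $v_i=0$ for $|i|>n$. Then $|u_i|_U\le\pi(n)$ for all $i$, and $u_i=0$ for $|i|>n$.*

**Proof.** If $u_i$ is the first nonzero term, then $v_i\neq0$. If it is the last, then $v_{i+1}\ne0$. This bounds the support.

To bound the lengths, we may factor out torsion and regard $\lambda$ and $\rho$ as integer matrices. Put $u(z):=\sum u_iz^i$ and $v(z):=\sum v_iz^i$, so that

$$v(z)=(\lambda+z\rho)\,u(z).$$

As $\lambda$ has full column rank, some maximal minor $f(z)$ of $\lambda+z\rho$ is nonzero. By Cramer's rule, $f(z)u(z)=M(z)v(z)$ for a fixed polynomial matrix $M$. It remains to divide by $f$, which we do one linear factor at a time.

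Suppose that $s(z)=(z-\alpha)\,r(z)$ for complex Laurent polynomials $r$ and $s$. Then

$$r_i=\sum_{j\ge0}\alpha^j\,s_{i+1+j}\qquad\text{and, if }\alpha\neq0,\qquad r_i=-\sum_{j\ge0}\alpha^{-j-1}\,s_{i-j}.$$

Use the first formula if $|\alpha|\le1$, and the second otherwise. In either case, $|r_i|\le\sum_j|s_j|$. All the polynomials that occur have $O(n+1)$ terms. So each of the $\deg f$ divisions multiplies the sum of the absolute values of the coefficients by at most $O(n+1)$. **q.e.d.**

# 6 Proof of Theorem 5.2

The trivial group is tame. Let $G$ be as in lemma 5.4, and assume that all interval groups of derived length less than $d$ are tame. Fix a normal subgroup $N$ of $G$.

We may assume that $N\le K$. Otherwise, choose $r\in N$ such that $\chi(r)$ generates $\chi(N)$. By observation 1.1, each $g\in N$ has the form $r^jg'$, where $|j|\le\|g\|$ and $g'\in N\cap K$. The size of $g'$ is then $O(\|g\|)$, so it suffices to treat $N\cap K$.

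**Lemma 6.1.** *For some $c$, both $K$ and $N$ are generated by elements supported in at most $c$ consecutive intervals $D_i$.*

**Proof.** For $K$, this follows from lemma 5.4. For $N$, let $N_j$ consist of the restrictions to $D_0$ of those elements of $N$ that are supported in $D_0\cup\cdots\cup D_{j-1}$. The $N_j$ form an ascending chain of normal subgroups of the tame group $K|_{D_0}$. So the chain stabilizes, say at $N_c$.

Now suppose that $g\in N$ is supported in $D_i\cup\cdots\cup D_j$, with $j-i\ge c$. Some element of $N$ supported in $D_i\cup\cdots\cup D_{i+c-1}$ agrees with $g$ on $D_i$. Dividing by it shortens the support of $g$, and we conclude by induction. **q.e.d.**

We group the intervals into blocks. Put $\sigma:=\tau^c$ and $E_i:=[\sigma^iy,\sigma^{i+1}y]$. The group

$$Q:=K|_{E_0}$$

is tame by induction. Each $g\in K$ is determined by its *coordinates*

$$g_i:=(\sigma^{-i}g\,\sigma^i)|_{E_0}\in Q.$$

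By lemma 5.4, these are trivial unless $|i|=O(\|g\|+1)$. Moreover, $\|g_i\|\le\|g\|+2|i|\,\|\sigma\|$. We fix finitely many elements of $K$ whose restrictions generate $Q$. Thus every $w\in Q$ lifts to an element $\tilde w\in K$ with $|\tilde w|_G=O(|w|_Q)$.

Let $K^\circ$ and $N^\circ$ consist of the elements of $K$ and $N$ that are supported in $E_0\cup E_1$. By lemma 6.1, their $\langle\sigma\rangle$-conjugates generate $K$ and $N$, respectively.

Let $L$ consist of the elements of $N$ supported in $E_0$. We identify $L$ with a normal subgroup of $Q$, and use a bar for images in $\overline Q:=Q/L$. Let $L^*$ be the group of elements of $K$ whose coordinates all lie in $L$. Note that $L^*\le N$. Finally, define homomorphisms

$$\lambda,\rho:N^\circ\to\overline Q,\qquad\lambda(u):=\overline{u_0},\qquad\rho(u):=\overline{u_1}.$$

Their images $\Lambda$ and $\Pi$ are normal in $\overline Q$, because $N^\circ$ is normal in $K$.

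The point of the next lemma is that adjacent blocks can interact only through the center of $\overline Q$.

**Lemma 6.2.** *The maps $\lambda$ and $\rho$ both have kernel $N^\circ\cap L^*$. If $u\in N^\circ$ and $\lambda(u)\in\Pi$, then $\lambda(u)$ and $\rho(u)$ are central in $\overline Q$.*

**Proof.** If $u_0\in L$, we can divide $u$ by an element of $L$ to obtain an element of $N$ supported in $E_1$. Hence $u_1\in L$. The converse is symmetric, and the first claim follows.

The group $Q$ is generated by the coordinates $k_0$ and $k_1$ of the elements $k\in K^\circ$. For $u\in N^\circ$, the commutator of $u$ with $\sigma k\sigma^{-1}$ lies in $N$ and is supported in $E_1$. Therefore $\overline{k_0}$ centralizes $\Pi$. Using $\sigma^{-1}k\sigma$ instead, we find that $\overline{k_1}$ centralizes $\Lambda$. Consequently, $\Lambda\cap\Pi$ is central.

Now suppose that $\lambda(u)\in\Pi$. Then $\lambda(u)$ is central, so $\lambda([k,u])=1$ for every $k\in K^\circ$. By the first claim, $\rho([k,u])=1$ as well. Thus $\rho(u)$ commutes with each $\overline{k_1}$. It also commutes with each $\overline{k_0}$, so it is central. **q.e.d.**

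Distinct groups $\sigma^iN^\circ\sigma^{-i}$ commute modulo $L^*$, since their commutators lie in $N$ and are supported in a single block. Hence there is a surjective homomorphism

$$\Phi:\bigoplus_{i\in\mathbb{Z}}N^\circ\to N/L^*,\qquad \bigl(u^{(i)}\bigr)\mapsto\prod_i\sigma^i\,u^{(i)}\,\sigma^{-i}.$$

If $g$ represents $\Phi\bigl(u^{(i)}\bigr)$, then its coordinates satisfy

$$\overline{g_i}=\lambda\bigl(u^{(i)}\bigr)\,\rho\bigl(u^{(i-1)}\bigr).\tag{$**$}$$

**Proof of Theorem 5.2.** Let $g\in N$, and choose $\bigl(u^{(i)}\bigr)$ as in $(**)$. Call a quantity *small* if it is bounded by a polynomial in $\|g\|$ that does not depend on $g$. We reduce $g$ to the identity in three stages. Each stage divides by an element of small cost, so the size of what remains is still small. Each stage also contributes finitely many elements to $R$, chosen independently of $g$.

*Stage 1: reduction to central coordinates.* Let $M$ be the preimage of $\Lambda\Pi$ in $Q$. By $(**)$, every $g_i$ lies in $M$. Since $Q$ is tame, there is a finite set $R_M\subseteq M$ such that each $g_i$ is a product

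$$g_i=\prod_j w_j\,r_j^{\pm1}\,w_j^{-1}\qquad(r_j\in R_M)$$

of small cost. For every $r\in R_M$, fix $r^\circ\in N^\circ$ with $\lambda(r^\circ)\in\overline r\,\Pi$, and add $r^\circ$ to $R$. Put

$$v^{(i)}:=\prod_j\tilde w_j\,(r_j^\circ)^{\pm1}\,\tilde w_j^{-1}\ \in N^\circ,$$

taking $v^{(i)}:=1$ if $g_i=1$. Then $\lambda(v^{(i)})$ and $\lambda(u^{(i)})$ are both congruent to $\overline{g_i}$ modulo $\Pi$. Therefore the elements

$$e^{(i)}:=\bigl(v^{(i)}\bigr)^{-1}u^{(i)}$$

belong to the subgroup $S:=\lambda^{-1}(\Pi)$ of $N^\circ$.

The product of the $\sigma^iv^{(i)}\sigma^{-i}$ has small cost. Dividing $g$ by it on the left, we obtain an element $h\in N$ of small size that represents $\Phi\bigl(e^{(i)}\bigr)$.

*Stage 2: reduction to $L^*$.* Let $V$ be the center of $\overline Q$, and apply tameness to its preimage in $Q$. Conjugation is trivial on $V$, so $V$ is finitely generated. For the same reason, the length in $V$ of a central element $\overline a$ is bounded by a polynomial in $\|a\|$.

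By lemma 6.2, both $\lambda$ and $\rho$ induce injections of $U:=S/(N^\circ\cap L^*)$ into $V$. In particular, $U$ is a finitely generated abelian group. Add to $R$ finitely many elements of $S$ whose images generate $U$.

We have

$$\overline{h_i}=\lambda\bigl(e^{(i)}\bigr)\,\rho\bigl(e^{(i-1)}\bigr).$$

These elements have small length in $V$, and they are trivial unless $|i|$ is small. By lemma 5.5, the images of the $e^{(i)}$ have small length in $U$, and they too are trivial unless $|i|$ is small. So $\Phi\bigl(e^{(i)}\bigr)$ has a representative of small cost. Dividing $h$ by it leaves an element $h'\in L^*$ of small size.

*Stage 3: the individual blocks.* Each coordinate $h'_i$ lies in $L$ and has small size. It is trivial unless $|i|$ is small. Since $Q$ is tame, there is a finite set $R_L\subseteq L$ such that each $h'_i$ is a product of conjugates $w\,r^{\pm1}w^{-1}$, with $r\in R_L$, of small cost. Add $R_L$ to $R$.

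The element $\sigma^i\tilde w\,r^{\pm1}\,\tilde w^{-1}\sigma^{-i}$ is supported in $E_i$, and its $i$-th coordinate is $w\,r^{\pm1}w^{-1}$. Hence $h'$ has small cost, and so does $g$. **q.e.d.**

**Remark 6.3.** The degree of the polynomial necessarily depends on the subgroup, by the examples in [GuSa99]. We do not know whether any finitely generated subgroup of $F$ is more than exponentially distorted. An exponential upper bound would solve the membership problem for all of them.
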